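\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\hh}{\mathsf{H}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\triv}{\mathsf{triv}}
\newcommand{\sign}{\mathsf{sign}}
\newcommand{\irrep}{\mathsf{Irrep}}
\newcommand{\vi}{$\mathsf{(i)}\;$}
\newcommand{\vii}{$\mathsf{(ii)}\;$}

\begin{document}
\setlength{\parskip}{3pt}

\centerline{\Large\bf A short proof of the classification of}
\vskip 2pt
\centerline{\Large\bf finite dimensional modules over}
\vskip 2pt
\centerline{\Large\bf rational Cherednik algebras of type A}
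\vskip 4mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give an elementary proof of the theorem of Berest, Etingof and Ginzburg
that lists the finite dimensional irreducible representations of the rational
Cherednik algebra of $S_n$ and computes their characters. The restriction on
the parameter, the uniqueness of the representation and its character are all
read off from one identity. That identity holds because the $n$-cycles are the
only permutations with no nonzero fixed vector in the reflection
representation.
\end{abstract}

\section{Main results}

\subsection{Preliminaries}\label{prelim}
Let $n\ge 2$, $W=S_n$ and $\ell=n-1$. Write $e_1,\dots,e_n$ for the standard
basis of $\C^n$ and $x_1,\dots,x_n$ for the coordinates. The reflection
representation of $W$ is the hyperplane $\h\subset\C^n$ given by
$x_1+\dots+x_n=0$. Determinants are always taken in $\h\simeq\h^*$. The
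$W$-modules $\wedge^k\h$, $0\le k\le\ell$, are irreducible
\cite[Proposition 3.12]{FH}.

Let $S$ be the set of transpositions. For $s=s_{ij}$, $i<j$, put
$\alpha_s=x_i-x_j$ and $\alpha_s^\vee=e_i-e_j$. Given $c\in\C$, the
{\it rational Cherednik algebra} $\hh_c$ is the quotient of
$T(\h\oplus\h^*)\rtimes W$ by the relations
\begin{equation}\label{rel}
[x,x']=[y,y']=0,\qquad
[y,x]=\langle y,x\rangle-c\sum_{s\in S}
\langle y,\alpha_s\rangle\langle\alpha_s^\vee,x\rangle\, s,
\end{equation}
where $x,x'\in\h^*$ and $y,y'\in\h$. We use two basic facts about it, both
valid for every $c$.

The first is the Poincar\'e-Birkhoff-Witt theorem \cite[Theorem 1.3]{EG}:
the multiplication map $\C[\h]\otimes\C W\otimes\C[\h^*]\to\hh_c$ is
bijective. For a finite dimensional $W$-module $\tau$, on which we let $\h$
act by zero, the {\it standard module}
$M(\tau)=\hh_c\otimes_{\C[\h^*]\rtimes W}\tau$ is therefore equal to
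$\C[\h]\otimes\tau$. By \eqref{rel}, an element $y\in\h$ acts on
$M(\triv)=\C[\h]$ as the Dunkl operator
\begin{equation}\label{dunkl}
\partial_y-c\sum_{s\in S}\frac{\langle y,\alpha_s\rangle}{\alpha_s}\,(1-s).
\end{equation}

The second is a direct consequence of \eqref{rel}, see e.g.\
\cite[\S2.1]{CE}. If $\{\xi_i\}$, $\{\eta_i\}$ are dual bases of $\h^*$ and
$\h$, then the element
$$
\bh=\frac12\sum_i(\xi_i\eta_i+\eta_i\xi_i)
=\sum_i\xi_i\eta_i+\frac{\ell}{2}-c\sum_{s\in S}s
$$
commutes with $W$, and $[\bh,x]=x$, $[\bh,y]=-y$ for $x\in\h^*$, $y\in\h$.

The eigenvalues of $\bh$ in a module $V$ are called {\it weights}, and $V_a$
denotes the eigenspace of weight $a$. If $V$ is the direct sum of finite
dimensional weight spaces, its {\it character} is the formal sum
$\Tr_V(w\,t^{\bh})=\sum_a\Tr(w,V_a)\,t^a$. For $\tau\in\irrep(W)$, let
$\kappa(\tau)$ be the scalar by which $\frac{\ell}{2}-c\sum_{s\in S}s$ acts in
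$\tau$. The part of $M(\tau)$ of polynomial degree $k$ has weight
$\kappa(\tau)+k$, so
\begin{equation}\label{standard}
\det(1-tw)\cdot\Tr_{M(\tau)}(w\,t^{\bh})=\Tr(w,\tau)\cdot t^{\kappa(\tau)}.
\end{equation}
Every proper submodule of $M(\tau)$ lies in positive degrees. Hence $M(\tau)$
has exactly one simple quotient, $L(\tau)$.

\begin{remark}\label{twist}
The assignment $x\mapsto x$, $y\mapsto y$, $w\mapsto\sign(w)\,w$ defines an
isomorphism $\hh_c\simeq\hh_{-c}$ preserving $\bh$. It exchanges $L(\triv)$
with $L(\sign)$ and multiplies characters by $\sign(w)$. $\lozenge$
\end{remark}

\subsection{Classification and characters}
Our aim is to prove the following two results of Berest, Etingof and Ginzburg
\cite[\S1.2, \S1.4]{BEG}.

\begin{theorem}[Classification]\label{classif}
\vi The algebra $\hh_c$ has a nonzero finite dimensional representation if and
only if $c=\pm r/n$ for a positive integer $r$ coprime to $n$.

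\vii For such $c$ there is exactly one irreducible finite dimensional
representation, up to isomorphism. It is $L(\varepsilon)$, where
$\varepsilon=\triv$ if $c>0$, and $\varepsilon=\sign$ if $c<0$.
\end{theorem}

\begin{theorem}[Character formula]\label{char}
With $c$, $r$ and $\varepsilon$ as in Theorem \ref{classif}, the module
$L(\varepsilon)$ has dimension $r^{n-1}$, and for all $w\in W$,
$$
\Tr_{L(\varepsilon)}(w\,t^{\bh})=\varepsilon(w)\cdot t^{(1-r)\ell/2}\cdot
\frac{\det(1-t^rw)}{\det(1-tw)}.
$$
\end{theorem}

Besides \S\ref{prelim}, the proof uses only the Nullstellensatz and the linear
independence of the irreducible characters of a finite group.

\subsection{Earlier proofs}
The proof in \cite{BEG} relies on the Knizhnik-Zamolodchikov functor, the
blocks of Hecke algebras at roots of unity, shift functors, and a trace
formula for generic $c$. As noted there, Theorem \ref{classif} can also be
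deduced from Cherednik's work on double affine Hecke algebras, see \cite{Ch}.

The simplest earlier route known to us has three parts.

\begin{itemize}
\item Griffeth, Gusenbauer, Juteau and Lanini \cite[\S\S1.5--1.6]{GGJL} show
that if $c>0$ and $\dim L(\tau)<\infty$, then $\tau=\triv$ and $nc\in\Z$. They
take fibers of modules at nonzero points of $\h$, apply the Pieri rule, and
compare contents of Young diagrams.

\item One must then decide when $L(\triv)$ is finite dimensional. For this,
\cite{GGJL} refers to the Macdonald-Mehta integral \cite{Et}, to affine flag
varieties \cite{VV}, or to intertwining operators \cite{Ch}.

\item For $(r,n)=1$, Chmutova and Etingof \cite{CE} construct a finite
dimensional quotient of $M(\triv)$ from the singular polynomials of Dunkl
\cite{Du}. They find its character from a Koszul resolution, and prove that it
is irreducible using Gorenstein duality and an action of $SL_2(\C)$.
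\end{itemize}

Proposition \ref{key} below replaces the first two parts, as well as the
character computation and the irreducibility argument in the third. Its proof
is to expand the character of a finite dimensional module in standard
characters and to set $t=1$ for all $w\in W$ at once. We have not seen the
theorems derived in this way before.

The surrounding ideas are not new. Lemma \ref{expand} is a standard property
of category $\mathcal O$, cf.\ \cite{GGOR}. Regularity at $t=1$ is used in
\cite[\S4.2]{BEG}, for $w=1$, after Hecke algebra theory has shown that only
the modules $M(\wedge^k\h)$ can contribute. Testing coprimality on an
$n$-cycle is taken from \cite[\S5.2]{BEG}. Our existence proof is a shortened
form of the one in \cite{CE}, see Remark \ref{credit}. Related work on
elliptic characters is described in \S\ref{elliptic}.

\subsection{Structure of the paper}
In \S\ref{necessity} we determine the character of an arbitrary simple finite
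dimensional module, without knowing whether one exists. In \S\ref{existence}
we construct one and conclude the proof. Section \ref{elliptic} explains why
the argument is special to type $\mathbf A$.

\section{The character of a finite dimensional module}\label{necessity}

In this section $c$ is any complex number, and $r:=nc$.

\subsection{Expansion in standard characters}
Call an $\hh_c$-module $V$ {\it bounded below} if
$V=\bigoplus_{k\in\Z_{\ge0}}V_{a+k}$ for some $a\in\C$, with all summands
finite dimensional. This property passes to submodules and quotients. If
$V\neq0$, we choose $a$ so that $V_a\neq0$ and call it the {\it lowest weight}
of $V$.

Any simple finite dimensional module $V$ is bounded below. Indeed, if $a$ is a
weight with the smallest real part, then $\bigoplus_{k\ge0}V_{a+k}$ is a
nonzero submodule.

\begin{lemma}\label{expand}
If $V$ is bounded below, then there are integers $a_\tau$ such that, for all
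$w\in W$,
\begin{equation}\label{numerator}
\det(1-tw)\cdot\Tr_V(w\,t^{\bh})
=\sum_{\tau\in\irrep(W)}a_\tau\cdot\Tr(w,\tau)\cdot t^{\kappa(\tau)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $V\ne0$ have lowest weight $a$. Then $\h$ kills $V_a$, so
$a=\kappa(\tau)$ for each irreducible constituent $\tau$ of $V_a$. Thus only
finitely many lowest weights are possible, and we may use descending induction
on $\operatorname{Re}a$.

The natural map $\phi:M(V_a)\to V$ is bijective in weight $a$. So each of
$\ker\phi$ and $\operatorname{coker}\phi$ is either zero or bounded below with
lowest weight in $a+\Z_{>0}$, and the lemma holds for both. It holds for
$M(V_a)$ by \eqref{standard}. It remains to note that
$\Tr_V=\Tr_{M(V_a)}-\Tr_{\ker\phi}+\Tr_{\operatorname{coker}\phi}$.
\end{proof}

We will need $\kappa(\tau)$ only for $\tau=\wedge^k\h$. There are $n\ell/2$
reflections, and each has trace
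$\binom{\ell}{k}-2\binom{\ell-1}{k-1}=\binom{\ell}{k}(1-2k/\ell)$ in this
module. Their sum therefore acts by $n(\ell/2-k)$. In particular the modules
$\wedge^k\h$ are pairwise non-isomorphic, and
\begin{equation}\label{wedge}
\kappa(\wedge^k\h)=(1-r)\ell/2+rk.
\end{equation}

\subsection{Evaluation at $t=1$}
If $\dim V<\infty$, both sides of \eqref{numerator} are finite sums of powers
$t^b$, $b\in\C$. For any $z\in\C$ we may then substitute $t^b\mapsto e^{bz}$.
``Setting $t=1$'' means taking $z=0$.

\begin{proposition}\label{key}
Let $V$ be a simple finite dimensional $\hh_c$-module, and let $m$ be the
trace of an $n$-cycle in $V$. Then, for all $w\in W$,
\begin{equation}\label{main}
\det(1-tw)\cdot\Tr_V(w\,t^{\bh})=m\cdot t^{(1-r)\ell/2}\cdot\det(1-t^rw).
\end{equation}
\end{proposition}

\begin{proof}
The fixed space in $\h$ of a permutation with $p$ cycles has dimension $p-1$.
Hence $\det(1-w)=0$ unless $w$ is an $n$-cycle, in which case $\Tr(w,V)=m$,
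since all $n$-cycles are conjugate. Setting $t=1$ in \eqref{numerator}, we
obtain for every $w\in W$
\begin{align*}
\sum_\tau a_\tau\cdot\Tr(w,\tau)&=\det(1-w)\cdot\Tr(w,V)\\
&=m\cdot\det(1-w)=m\sum_{k=0}^{\ell}(-1)^k\,\Tr(w,\wedge^k\h).
\end{align*}
By linear independence of characters, $a_{\wedge^k\h}=(-1)^km$, and all other
$a_\tau$ vanish. By \eqref{wedge}, the right side of \eqref{numerator} is
therefore
$$
m\cdot t^{(1-r)\ell/2}\sum_{k=0}^{\ell}(-t^r)^k\,\Tr(w,\wedge^k\h)
=m\cdot t^{(1-r)\ell/2}\cdot\det(1-t^rw).
$$
This is \eqref{main}.
\end{proof}

\begin{corollary}\label{cor}
Let $V$ be a simple finite dimensional $\hh_c$-module. Then

\vi $r$ is an integer coprime to $n$; in particular, $r\neq0$.

\vii If $r>0$, then $V\simeq L(\triv)$ and $m=1$.
\end{corollary}

\begin{proof}
For $w=1$, identity \eqref{main} reads
\begin{equation}\label{one}
(1-t)^\ell\cdot\Tr_V(t^{\bh})=m\cdot t^{(1-r)\ell/2}\cdot(1-t^r)^\ell .
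\end{equation}
The left side is a nonzero sum of powers of $t$, so $m\neq0$. It vanishes at
$z=2\pi\sqrt{-1}$, so $e^{2\pi\sqrt{-1}\,r}=1$, that is, $r\in\Z$.

Suppose that $d=(r,n)>1$. Take $w$ to be an $n$-cycle, so that
$\det(1-tw)=1+t+\dots+t^{n-1}$. At $z=2\pi\sqrt{-1}/d$ we have $\det(1-tw)=0$,
whereas $\det(1-t^rw)=n$. This contradicts \eqref{main} and proves (i).

Now let $r>0$. By \eqref{one}, the lowest weight of $V$ is $a=(1-r)\ell/2$.
Comparing the coefficients of $t^a$ in \eqref{main} gives $\Tr(w,V_a)=m$ for
all $w$. So $W$ acts trivially in $V_a$, and $m=\dim V_a$. Since $\h$ kills
$V_a$, there is a nonzero map $M(\triv)\to V$, whence $V\simeq L(\triv)$. The
lowest weight space of $L(\triv)$ is a line, so $m=1$.
\end{proof}

\section{Existence, and the proof of the theorems}\label{existence}

In \S\S\ref{poly}--\ref{quot} we let $c=r/n$, where $r$ is a positive integer
coprime to $n$.

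\subsection{Dunkl's polynomials}\label{poly}
Consider the operators
$$
D_j=\frac{\partial}{\partial x_j}-c\sum_{p\neq j}\frac{1}{x_j-x_p}\,(1-s_{jp})
$$
on $\C[x_1,\dots,x_n]$. For $y=\sum_j y_je_j\in\h$, the operator
$\sum_j y_jD_j$ commutes with multiplication by $x_1+\dots+x_n$, and it
induces the Dunkl operator \eqref{dunkl} on $\C[\h]$. Define formal power
series in $u$ by
$$
F=\prod_{j=1}^n(1-ux_j)^{c},\qquad
G_i=\frac{F}{1-ux_i}=\sum_{k\ge0}g_{i,k}\,u^k\qquad(1\le i\le n).
$$
Each $g_{i,k}$ is a homogeneous polynomial of degree $k$, and
$w(g_{i,k})=g_{w(i),k}$.

\begin{lemma}[Dunkl \cite{Du}]\label{lower}
For $k\ge1$ one has $D_j\,g_{i,k}=\delta_{ij}\,(k-r)\,g_{i,k-1}$.
\end{lemma}

\begin{proof}
Let $j\neq i$. The series $G_i$ is fixed by $s_{jp}$ for $p\ne i$, while
$s_{ji}G_i=G_j$. Hence
$$
D_jG_i=\frac{-cu\,F}{(1-ux_i)(1-ux_j)}-c\,\frac{G_i-G_j}{x_j-x_i}=0.
$$
Next, $u\partial_uF=-c\sum_j(G_j-F)$, so
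$\sum_jG_j=(n-c^{-1}u\partial_u)F$. Also $D_iF=-cu\,G_i$, because $F$ is
symmetric. Therefore
$$
D_iG_i=D_i\sum_jG_j=(n-c^{-1}u\partial_u)(-cu\,G_i)=(u\partial_u-r)(uG_i).
$$
Now take the coefficient of $u^k$.
\end{proof}

\subsection{A finite dimensional quotient}\label{quot}

\begin{proposition}\label{exist}
Let $I\subset\C[\h]=M(\triv)$ be the ideal generated by the restrictions to
$\h$ of all $g_{i,k}$ with $k\ge r$. Then $\C[\h]/I$ is a nonzero finite
dimensional $\hh_c$-module.
\end{proposition}

\begin{proof}
The span $U$ of the generators is stable under $W$. It is stable under $\h$ by
Lemma \ref{lower}, since the factor $k-r$ vanishes for $k=r$. Hence
$I=\C[\h]\cdot U=\hh_c\cdot U$ is a submodule. It is proper, as $U$ lies in
positive degrees.

By the Nullstellensatz, it suffices to show that any common zero
$b=(b_1,\dots,b_n)\in\h$ of $U$ is the origin. At $x=b$ the series $G_1$
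is a polynomial in $u$, and hence so is $F=(1-ub_1)G_1$. Thus
$\prod_j(1-ub_j)^r=F^n$ is the $n$-th power of a polynomial. If a nonzero
number occurs exactly $p\ge1$ times among the $b_j$, it follows that $n$
divides $pr$, and so $p=n$. This is impossible, because $\sum_jb_j=0$. Hence
$b=0$.
\end{proof}

\begin{remark}\label{credit}
In \cite{CE} the ideal is generated by the polynomials $g_{i,r}$ alone, and a
lemma on residues is needed to find its zero set. Including all $k\ge r$ makes
that lemma unnecessary. Gorsky \cite{Go} shows that the two ideals coincide,
and relates them to the condition that $F$ be a polynomial. We do not use
these results. $\lozenge$
\end{remark}

\subsection{Proof of Theorems \ref{classif} and \ref{char}}
A nonzero finite dimensional $\hh_c$-module has a simple submodule. By
Corollary \ref{cor}(i), it can therefore exist only if $c=\pm r/n$ with $r$ a
positive integer coprime to $n$.

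Let $c$ be of this form. By Remark \ref{twist} we may assume that $c>0$.
Proposition \ref{exist} shows that a simple finite dimensional module exists.
By Corollary \ref{cor}(ii), every such module is isomorphic to $L(\triv)$.
This proves Theorem \ref{classif}.

The same corollary gives $m=1$, so \eqref{main} is the formula of Theorem
\ref{char}. For $w=1$ the formula becomes
$t^{(1-r)\ell/2}(1+t+\dots+t^{r-1})^\ell$, whose value at $t=1$ is
$r^{n-1}$.\qed

\section{Relation to elliptic characters}\label{elliptic}

Lemma \ref{expand} holds, with the same proof, for any finite Coxeter group.
For a simple finite dimensional module, setting $t=1$ shows that the virtual
character $\sum_\tau a_\tau\,\tau$ is supported on the {\it elliptic}
elements, those with $\det(1-w)\neq0$. Equivalently, its restriction to the
stabilizer of any nonzero point of $\h$ vanishes. This is an Euler
characteristic counterpart of the necessary condition of \cite{GGJL}, which
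concerns the constituents of restrictions to the same subgroups.

Multiplication by $\det(1-w)$ is the basic device in the elliptic
representation theory of Weyl groups and affine Hecke algebras
\cite{Re,CT}. For rational Cherednik algebras, Ciubotaru and De Martino
\cite{CD} identify \eqref{numerator} with the character of a Dirac index and
relate it to a graded elliptic pairing.

The group $S_n$ has a single elliptic conjugacy class, and this is why the
support condition determines the $a_\tau$ up to a common factor. Other Coxeter
groups usually have several such classes. We do not address the results of
\cite{BEG} for those groups, or its description of the blocks of category
$\mathcal O$.

\end{document}
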